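\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\TT}{\mathcal T^{\ge d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Breuer--Major theorem with L\'evy noise:\\ a dichotomy for the regularity of the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
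\maketitle

\begin{abstract}
We determine which pure-jump L\'evy noises with finite moments require a regular nonlinearity in the Breuer--Major theorem. For moving averages whose kernel is $O(|x|^{-\alpha})$ and has support of infinite measure, there are exactly two cases. If the L\'evy exponent grows at least logarithmically, the theorem holds for every $L^p$ function with $p>2$. Otherwise the critical H\"older exponent is $1/(2\alpha-1)$, whatever the noise. For kernels with a power-law tail, no regularity is needed for any noise, including the standard Poisson process. Unlike in the Gaussian case, the condition $p>2$ cannot be relaxed to $p=2$. All our limit theorems hold in rough path topology.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The Breuer--Major theorem for Gaussian and Poisson noise}

Let $(X_j)$ be a stationary standard Gaussian sequence with $\sum_j|\E X_0X_j|^d<\infty$, and let $\phi$ have Hermite rank at least $d$. Breuer and Major \cite{BM} proved that the finite-dimensional distributions of
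\[
n^{-1/2}\sum_{0\le j<[nt]}\phi(X_j)
\]
converge to those of a Brownian motion. Nourdin and Nualart \cite{NN} obtained functional convergence when $\phi(X_0)\in L^p$ for some $p>2$. The case $p=2$ was treated in \cite{MPZ} under a condition from prediction theory, and then in general in \cite{MZ}; see also \cite{BH}. None of these results asks $\phi$ to be continuous. Convergence in rough path topology, which is what homogenisation requires \cite{CFKMZ,GL}, was proved in \cite{EKP} for Malliavin differentiable functions and in \cite{BN} for $p>6$.

Kong and Wang \cite{KW} found that Poisson noise behaves differently. They consider a moving average of a Poisson process with kernel $O(|x|^{-\alpha})$, where $\alpha>\frac12+\frac1{2d}$, and remove from $\phi(X_j)$ the chaoses of order less than $d$. They prove functional convergence if $\phi$ is H\"older of order greater than
\[
q_\alpha=\frac1{2\alpha-1}.
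\]
They also construct a lacunary kernel and a function of order exactly $q_\alpha$ for which the sums are not tight.

For other non-Gaussian models, central limit theorems are known for smooth $\phi$ \cite{Gir,BPT}. For one-sided linear processes, discontinuous $\phi$ are covered by the martingale method of Ho and Hsing \cite{HH96,HH97}, under smoothness assumptions on the innovations; see also \cite{GKS}. These assumptions enter as sufficient conditions.

This leaves several questions. Which property of the noise decides whether $\phi$ has to be regular? Are there noises with a threshold strictly between $0$ and $q_\alpha$? Does the obstruction occur for the power-law kernels used to model long memory? When it does not, is square integrability enough? We answer these questions for two-sided moving averages of pure-jump L\'evy noise with finite moments.

The proof of the limit theorems has two steps. The first is a covariance inequality of Gebelein--Arcones type \cite{Arc} for $L^p$ functions of the moving average (Proposition~\ref{prop:cov}). Adding a Poisson point shifts $X_j$, and the shifted law need not be absolutely continuous with respect to the original one. We use infinite divisibility to compare the two laws up to an error of arbitrarily high order in the shift.

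The second step is a bound on fourth moments at well-separated times, obtained from an exact product formula. It replaces Meyer's inequalities and the spectral gap inequality, and it also controls iterated sums. We combine the two steps by interpolation, as is done in \cite{KW} for Littlewood--Paley blocks. The use of separated times is familiar from the Gaussian case \cite{BS,MZ}.

\subsection{Main results}

Let $\nu$ be a nonzero measure on $\RR\setminus\{0\}$ with $\int|z|^s\nu(dz)<\infty$ for all $s\ge2$. Let $\eta$ be a Poisson point process of points $\omega=(x,z)$ with intensity $\lambda=dx\,\nu(dz)$. The setting of \cite{KW} is $\nu=\delta_1$. We write $I_k$ for the multiple integrals, $J_k$ for the projection on the $k$-th chaos, and $\TT=\sum_{k\ge d}J_k$. Put
\[
\Theta(u)=\int(1-\cos uz)\,\nu(dz),\qquad c_\nu=\liminf_{u\to\infty}\frac{\Theta(u)}{\log u}\in[0,\infty].
\]
The condition $c_\nu=\infty$ is that of Hartman and Wintner \cite{HW}. Gamma noise has $c_\nu=1$, and every compound Poisson noise has $c_\nu=0$.

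Throughout, $d\ge1$ and $\alpha>\frac12+\frac1{2d}$ are fixed, and $\jb x=1+|x|$. A \emph{kernel} is a nonzero Borel function $\psi$ with $|\psi(x)|\lesssim\jb x^{-\alpha}$, and its support is the set $\{\psi\ne0\}$. We set
\[
y_j(\omega)=z\psi(x-j),\qquad X_j=I_1(y_j),
\]
and denote the law of $X_0$ by $\pi$.

For $\gamma>0$ and $M\ge0$, let $\cC^\gamma_M$ be the weighted H\"older--Zygmund space of \cite{KW}. It consists of the continuous functions of polynomial growth whose Littlewood--Paley blocks satisfy $|\Delta_\ell\phi(x)|\lesssim2^{-\gamma\ell}\jb x^M$. The nonlinearity $\phi$ may take values in $\RR^r$.

\begin{defn}
Let $F$ be a centred, square integrable, $\RR^r$-valued functional of $\eta$, and let $F_j$ be its translate by $j$. Put
\[
Z_n(t)=\sqrt n\int_0^tF_{[nu]}\,du,\qquad \mathbf Z_n(t)=\Big(Z_n(t),\int_0^tZ_n\otimes dZ_n\Big),\qquad t\in[0,1].
\]
We say that $F$ satisfies the \emph{rough invariance principle} if $\Gamma=\lim_n\E\int_0^1Z_n\otimes dZ_n$ exists and, for every $\mathfrak p\in(2,3)$, the process $\mathbf Z_n$ converges in law in the $\mathfrak p$-variation rough path topology to
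\[
\Big(B_t,\ \int_0^tB\otimes dB+t\Gamma\Big).
\]
Here $B$ is a Brownian motion with covariance $\Gamma+\Gamma^{\mathsf T}$, and the integral is an It\^o integral.
\end{defn}

This contains the usual functional central limit theorem. Our first result classifies the noises.

\begin{thm}\label{thm:dich}
Let $F=\TT\phi(X_0)$.
\begin{enumerate}
\item[(a)] Suppose that $c_\nu>0$. For every kernel with support of infinite measure and every $\phi\in L^p(\pi)$ with $p>2$, $F$ satisfies the rough invariance principle. If $c_\nu=\infty$, this holds for every kernel.
\item[(b)] Suppose that $c_\nu=0$. For every kernel and every $\phi\in\cC_M^\gamma$ with $\gamma>q_\alpha$, $F$ satisfies the rough invariance principle. On the other hand, there are a kernel with support of infinite measure and a function $\phi\in\bigcap_{\gamma<q_\alpha}\cC_0^\gamma$ such that $(Z_n(1))_{n\ge1}$ is not tight.
\end{enumerate}
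\end{thm}

Thus the exponent $q_\alpha$ is shared by all noises with $c_\nu=0$, and no intermediate exponent occurs for these kernels. The condition on the support in (a) cannot be dropped for gamma noise; see Remark~\ref{rmk:gamma}.

The obstruction in (b) disappears for regular kernels. We say that $\psi$ has a \emph{power-law tail} if, for some $\beta\ge\alpha$ and $c\ne0$, it is $C^6$ outside a compact set, $|\psi''(x)|\lesssim|x|^{-\beta-2}$ there, and
\[
\psi^{(k)}(x)\sim c\,\frac{d^k}{dx^k}x^{-\beta}\qquad\text{as }x\to+\infty,\quad 2\le k\le6.
\]
Examples are $\jb x^{-\alpha}$ and, for $\alpha<1$, the kernel $(x+1)_+^{1-\alpha}-x_+^{1-\alpha}$ of fractional L\'evy noise.

\begin{thm}\label{thm:power}
Let $F=\TT\phi(X_0)$.
\begin{enumerate}
\item[(a)] Let $\nu$ be arbitrary and let $\psi$ have a power-law tail. Then $F$ satisfies the rough invariance principle for every $\phi\in L^p(\pi)$ with $p>2$.
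\item[(b)] Let $\psi(x)=\jb x^{-\alpha}$ and $\nu=\delta_1$. There is $\phi\in L^2(\pi)$ such that $(Z_n(1))_{n\ge1}$ is not tight. The same is true for some $\nu$ with $c_\nu=\infty$.
\end{enumerate}
\end{thm}

So for Poisson noise with a power-law kernel, the integrability hypothesis of Nourdin and Nualart is sufficient. The finite variance hypothesis of Breuer and Major is not, even for a single marginal.

The positive statements come from one criterion. Call integers $j_1,\dots,j_m$ \emph{$R$-separated} if their mutual distances are at least $R\ge1$. The \emph{smoothing condition} is the following.
\begin{enumerate}
\item[(S)] For every $N$ there are $R$ and $C$ such that, for all $m\le4$, $\xi\in\RR^m$ and $R$-separated $j_1,\dots,j_m$,
\[
\Big|\E\exp\Big(i\sum_{a=1}^m\xi_aX_{j_a}\Big)\Big|\le C\jb\xi^{-N}.
\]
\end{enumerate}
Under (S), the function $v\mapsto\E\phi(X_0+v)$ is smooth for every Borel $\phi$ of polynomial growth. We say that $\phi$ has \emph{rank at least $d$} if the derivatives of this function of orders $1,\dots,d-1$ vanish at $0$. For such $\phi$ the projection $\TT$ is not needed.

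\begin{thm}\label{thm:main}
The rough invariance principle holds in each of the following cases.
\begin{enumerate}
\item[(i)] $F=\TT\phi(X_0)$, where {\rm(S)} holds and $\phi\in L^p(\pi)$ for some $p>2$.
\item[(ii)] $F=\TT\phi(X_0)$, where $\phi\in\cC_M^\gamma$ for some $\gamma>q_\alpha$.
\item[(iii)] $F=\phi(X_0)-\E\phi(X_0)$, where {\rm(S)} holds and $\phi$ is a Borel function of polynomial growth and of rank at least $d$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:dich}, \ref{thm:power} and \ref{thm:main}]
Theorem~\ref{thm:main} is the combination of Propositions~\ref{prop:tight} and \ref{prop:fdd}. Propositions~\ref{prop:HW} and \ref{prop:powerS} verify (S) in the situations of Theorems~\ref{thm:dich}(a) and \ref{thm:power}(a). The counterexamples are Propositions~\ref{prop:holderfail} and \ref{prop:L2fail}.
\end{proof}

The continuity of the It\^o--Lyons map \cite{FV} gives a homogenisation theorem.

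\begin{cor}
Let $F$ be as in Theorem~\ref{thm:main}, and let $V_1,\dots,V_r$ be $C_b^3$ vector fields. The solutions of $\dot x_n=\sqrt n\sum_aV_a(x_n)F^a_{[nt]}$ with a fixed initial value converge in law to the solution of the It\^o equation
\[
dx=\sum_aV_a(x)\,dB^a+\sum_{a,b}\Gamma^{ab}\,(V_a\cdot\nabla)V_b(x)\,dt.
\]
\end{cor}

We keep the pointwise decay assumption of \cite{KW}, which is stronger than summability of the $d$-th power of the covariance. We do not treat noise with a Gaussian part, and we leave open for which pairs $(\nu,\psi)$ the case $p=2$ holds.

\subsection*{Notations}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$. Constants in $\lesssim$ may depend on $\nu$, $d$, the exponents and the bounds on $\psi$, and from Section~\ref{sec:holder} onwards also on $\phi$. The letter $\kappa$ is a positive constant which may decrease from line to line. For a finite set $I\subset\ZZ$ we put $S_I(G)=\sum_{j\in I}G_j$. We write $\chi(\xi)=\E e^{i\xi X_0}$, $\nabla_yh(v)=h(v+y)-h(v)$, and
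\[
\rho(u)=\int_\RR\jb x^{-\alpha}\jb{x-u}^{-\alpha}\,dx.
\]
The assumption on $\alpha$ gives $\rho(u)^d\lesssim\jb u^{-1-\kappa}$. Also $\rho(u)\gtrsim\jb u^{-\alpha}$.

\subsection*{Organisation of this article}

Section~\ref{sec:prelim} contains the product formula and a bound on diagrams. Section~\ref{sec:moments} proves the moment estimates. Tightness is proved in Section~\ref{sec:tight}, and the limit is identified in Section~\ref{sec:fdd}. Section~\ref{sec:S} verifies the smoothing condition, and Section~\ref{sec:sharp} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson calculus}

We refer to \cite{LP} for the following facts. Let $D_\omega U=U(\eta+\delta_\omega)-U(\eta)$. For square integrable $U$,
\[
J_kU=\frac1{k!}I_k(\E D^kU),\qquad \|J_kU\|_2^2=\frac1{k!}\|\E D^kU\|^2_{L^2(\lambda^k)}.
\]
Fix the first $d$ variables in each chaos, use $k!\ge(k-d)!$, and apply the Cauchy--Schwarz inequality and the isometry to $D^d_\omega U$ and $D^d_\omega V$. This gives
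\begin{equation}\label{e:covD}
|\E[\TT U\,\TT V]|\le\int\|D^d_\omega U\|_2\|D^d_\omega V\|_2\,\lambda^d(d\omega).
\end{equation}

All moments of $X_0$ are finite, and $D^k_\omega\phi(X_j)=\nabla_{y_j(\omega_1)}\cdots\nabla_{y_j(\omega_k)}\phi(X_j)$. Hence, if $|\phi^{(d)}(x)|\le\Lambda\jb x^M$, then
\begin{equation}\label{e:Dd}
\|D^d_\omega\phi(X_j)\|_2\lesssim\Lambda\prod_{i=1}^d\jb{x_i-j}^{-\alpha}|z_i|\jb{z_i}^M.
\end{equation}

For complex $g\in L^2(\lambda)\cap L^\infty(\lambda)$, let $\cE(g)=\sum_kI_k(g^{\otimes k})/k!$. These exponentials satisfy \cite{Sur}
\begin{equation}\label{e:expprod}
\E\prod_{a=1}^m\cE(g_a)=\exp\Big(\sum_{e\subset\{1,\dots,m\},\,|e|\ge2}\int\prod_{a\in e}g_a\,d\lambda\Big).
\end{equation}
If $\zeta$ is imaginary, or if $\zeta<0$ and $y_j\ge0$, the formula for $J_k$ gives
\begin{equation}\label{e:expchaos}
e^{\zeta X_j}=(\E e^{\zeta X_0})\,\cE(e^{\zeta y_j}-1).
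\end{equation}

\subsection{A product formula}

Fix $j_1,\dots,j_m\in\ZZ$. For $\xi\in\RR^m$ and $t\in[0,1]^m$, put
\[
g_a=e^{i\xi_ay_{j_a}}-1,\qquad w_e=\int\prod_{a\in e}g_a\,d\lambda,\qquad t^e=\prod_{a\in e}t_a,
\]
and
\[
\mathcal G(t,\xi)=\E\prod_a\chi(\xi_a)\cE(t_ag_a)=\prod_a\chi(\xi_a)\cdot\exp\Big(\sum_{|e|\ge2}t^ew_e\Big).
\]
For $S\subset\{1,\dots,m\}$, let $\chi_S$ be the characteristic function of $(X_{j_a})_{a\in S}$, and let $p_S=t^S\prod_{a\notin S}(1-t_a)$. Since $\sum_{S\supset e}p_S=t^e$, we have
\begin{equation}\label{e:thin}
\mathcal G(t,\xi)=\prod_a\chi(\xi_a)^{1-t_a}\prod_S\chi_S(\xi)^{p_S},
\end{equation}
where the powers are defined through the L\'evy--Khintchine exponents. Thus $\mathcal G(t,\cdot)$ is the characteristic function of an infinitely divisible vector $X^t$. Each coordinate has law $\pi$, and $X^t_a$ is independent of the other coordinates if $t_a=0$.

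Given functions $\phi_1,\dots,\phi_m$, set
\[
h_t(v)=\E\prod_a\phi_a(X^t_a+v_a),\qquad v\in\RR^m.
\]
An \emph{edge} is a subset of $\{1,\dots,m\}$ with at least two elements. For a finite family $H$ of edges, with repetitions allowed, and for $\omega=(\omega_e)_{e\in H}$, put
\[
\nabla^H_\omega=\prod_{e\in H}\prod_{a\in e}\nabla^{(a)}_{y_{j_a}(\omega_e)},
\]
where $\nabla^{(a)}$ acts on the variable $v_a$.

\begin{lem}\label{lem:product}
Let $\phi_a\in C_c^\infty(\RR)$, and let each $A_a$ be either $\TT$ or $J_l$ for some $1\le l<d$. Then
\begin{equation}\label{e:product}
\E\prod_{a=1}^mA_a\phi_a(X_{j_a})=\sum_H\iint(\nabla^H_\omega h_t)(0)\,\lambda^H(d\omega)\,\mu_H(dt).
\end{equation}
The sum is over families of at most $md$ edges, and the finite signed measures $\mu_H$ on $[0,1]^m$ depend only on the operators $A_a$. If $A_a=\TT$, then $a$ lies in at least $d$ edges of $H$. If $A_a=J_l$, then $a$ lies in exactly $l$ edges, and $t_a=0$ on the support of $\mu_H$.
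\end{lem}

\begin{proof}
By \eqref{e:expprod}, the $L^2$-valued entire function $t\mapsto\cE(tg_a)$ is locally bounded in every $L^s$ with $s<\infty$. It is therefore entire in these spaces. By \eqref{e:expchaos} and Taylor's formula, $\E\prod_aA_ae^{i\xi_aX_{j_a}}$ is obtained from $\mathcal G$ by applying, in each variable $t_a$, the functional
\[
f\mapsto\int_0^1\frac{(1-t)^{d-1}}{(d-1)!}f^{(d)}(t)\,dt\quad\text{if }A_a=\TT,\qquad f\mapsto\frac{f^{(l)}(0)}{l!}\quad\text{if }A_a=J_l.
\]

Each derivative either brings down a new factor $t^ew_e$ from the exponential, or acts on a factor that is already present. Each $t^e$ can be differentiated at most once in each variable. When $t_a=0$, a factor with $a\in e$ vanishes unless it has been differentiated in $t_a$. Hence
\[
\E\prod_aA_ae^{i\xi_aX_{j_a}}=\sum_H\int\mathcal G(t,\xi)\prod_{e\in H}w_e\,\mu_H(dt),
\]
with $H$ and $\mu_H$ as stated.

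This identity, with $m$ even, also shows that all moments of $J_le^{i\xi X_0}$ grow at most polynomially in $\xi$. We may thus integrate it against the Fourier transforms of the $\phi_a$. Multiplication by $g_a(\omega_e)$ becomes the operator $\nabla^{(a)}_{y_{j_a}(\omega_e)}$, which gives \eqref{e:product}.
\end{proof}

\subsection{Diagrams}

A \emph{diagram} $\cD$ on $\{1,\dots,m\}$ is a finite family of edges, together with integers $n_{a,e}\ge1$ for $a\in e$, such that $\sum_{e\ni a}n_{a,e}\ge d$ for every $a$. Its weight is the bounded, translation invariant function
\[
W_\cD(j)=\prod_e\int_\RR\prod_{a\in e}\jb{x-j_a}^{-\alpha n_{a,e}}\,dx,\qquad j\in\ZZ^m.
\]

\begin{lem}\label{lem:diagram}
If $\cD$ is connected, then for all intervals $I$ and all $L\ge0$,
\begin{equation}\label{e:diagram}
\sum_{j\in I^m,\ \operatorname{diam}j\ge L}W_\cD(j)\lesssim|I|^{m/2}\jb L^{-\kappa}.
\end{equation}
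In particular,
\begin{equation}\label{e:diag24}
\sum_{|u|\ge L}W_\cD(0,u)\lesssim\jb L^{-\kappa}\quad\text{if }m=2,\qquad \sum_{j\in I^4}W_\cD(j)\lesssim|I|^{2-\kappa}\quad\text{if }m=4.
\end{equation}
\end{lem}

\begin{proof}
Choose $\beta\in(\frac12+\frac1{2d},\alpha)$, with $\beta<1$ if $d\ge2$. Suppose that $\operatorname{diam}j\ge L$. By connectedness, for every choice of the variables $x_e$ there are $e$ and $a\in e$ with $|x_e-j_a|\ge L/(2m)$. We can therefore replace $\alpha$ by $\beta$ and gain a factor $\jb L^{\beta-\alpha}$.

After replacing each $x_e$ by its integer part, it remains to bound
\[
\sum_{(x_e)}\prod_aK_a,\qquad K_a=\sum_{j\in I}\prod_{e\ni a}\jb{x_e-j}^{-\beta n_{a,e}}.
\]
Each variable occurs in at least two factors. Summing one variable at a time, with H\"older's inequality and $\ell^2\subset\ell^s$ for $s\ge2$, we obtain the bound $\prod_a\|K_a\|_{\ell^2}$.

If $d\ge2$, then $\sum_x\jb x^{-\beta n}\jb{x-u}^{-\beta n}\lesssim\jb u^{-n(2\beta-1)}$ for each $n\ge1$. Hence
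\[
\|K_a\|_{\ell^2}^2\lesssim|I|\sum_u\jb u^{-d(2\beta-1)}\lesssim|I|.
\]
If $d=1$, the same bound follows from $\beta>1$. This proves \eqref{e:diagram}.

For the first bound in \eqref{e:diag24}, divide by $|I|$ and let $|I|\to\infty$. For the second, take $L=|I|^{1/4}$ and note that only $O(|I|L^3)$ tuples have smaller diameter.
\end{proof}

\section{Moment estimates}\label{sec:moments}

In this section $\phi$ is real valued.

\subsection{Moments at separated times}

\begin{lem}\label{lem:density}
Assume {\rm(S)}. For every $K$ there is $R$ with the following property. Uniformly in $m\le4$, $t\in[0,1]^m$ and $R$-separated $j$, the vector $X^t$ has a $C^K$ density $f_t$ with $|\partial^kf_t(u)|\lesssim\jb u^{-K}$ for $|k|\le K$. Moreover, every convolution root of $\pi$ has a Schwartz density.
\end{lem}

\begin{proof}
Choose $a$ with $|\xi_a|$ maximal. In \eqref{e:thin}, keep only the factors that involve $\xi_a$. Their exponents add up to $1$, so $|\mathcal G|\lesssim\jb\xi^{-N}$. Every $\xi$-derivative of $\log\mathcal G$ of positive order is $O(\jb\xi)$, because the L\'evy measure has finite moments. Thus $|\partial_\xi^k\mathcal G|\lesssim\jb\xi^{|k|-N}$, and Fourier inversion gives the first claim when $N$ is large. The same argument applies to positive powers of $\chi$, for which no separation is involved.
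\end{proof}

Fix $M\ge0$. We call $G=A\phi(X_0)$ \emph{elementary of size $\Lambda$} in either of the following situations.
\begin{enumerate}
\item[(E1)] $A=\TT$, and $\phi$ is smooth with $|\phi^{(k)}(x)|\le\Lambda\jb x^M$ for $0\le k\le16d$.
\item[(E2)] Condition (S) holds, $\phi$ is Borel with $|\phi(x)|\le\Lambda\jb x^M$, and either $A=\TT$, or $A=J_l$ with $1\le l<d$ and $\phi$ has rank at least $d$.
\end{enumerate}

\begin{prop}\label{prop:sep}
There is $R$ such that the following holds. Let $m\in\{2,4\}$, and let $G^1,\dots,G^m$ be elementary of the same type, with sizes $\Lambda_a$. Then $\|G^a\|_4\lesssim\Lambda_a$. For $R$-separated $j$, the identity \eqref{e:product} holds, and
\begin{equation}\label{e:sep}
\Big|\E\prod_{a=1}^mG^a_{j_a}\Big|\lesssim\prod_a\Lambda_a\sum_\cD W_\cD(j).
\end{equation}
The sum is over a finite set of diagrams which depends only on $d$.
\end{prop}

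\begin{proof}
Let all sizes be $1$. For $|k|\le16d$ we have $|\partial^kh_t(v)|\lesssim\jb v^{mM}$. In case (E1) this follows by differentiating the $\phi_a$. In case (E2) it follows by differentiating the density of Lemma~\ref{lem:density}. Writing differences as integrals of derivatives, we get
\begin{equation}\label{e:diffbound}
|(\nabla^H_\omega h_t)(0)|\lesssim\prod_{e\in H}\Big(\jb{z_e}^{mM}\prod_{a\in e}|y_{j_a}(\omega_e)|\Big).
\end{equation}
The right-hand side is integrable, since every edge has at least two elements.

Suppose first that $\phi\in C_c^\infty$ satisfies the size bound. Apply Lemma~\ref{lem:product} to eight copies of $J_l\phi(X_0)$. Then $t=0$, so $h_t$ is a product of functions of one variable and no separation is needed. The argument for \eqref{e:diffbound} gives $\|J_l\phi(X_0)\|_8\lesssim1$ for $l<d$. Hence also $\|\TT\phi(X_0)\|_8\lesssim1$.

A general $\phi$ is the Lebesgue-almost everywhere limit of $C_c^\infty$ functions satisfying the size bound up to a constant. In case (E1) the convergence can be taken to hold everywhere. The corresponding variables $A\phi(X_0)$ converge in $L^2$ and are bounded in $L^8$, so they converge in $L^4$. The functions $h_t$ converge pointwise, and \eqref{e:diffbound} holds uniformly. Thus \eqref{e:product} passes to the limit.

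If every $A_a$ equals $\TT$, integrating \eqref{e:diffbound} gives \eqref{e:sep} with all $n_{a,e}=1$. If $A_a=J_l$, then $h_t$ splits off the factor $h(v_a)=\E\phi_a(X_0+v_a)$. The rank assumption gives $|h^{(l)}(v)|\lesssim|v|^{d-l}\jb v^M$, and so
\begin{equation}\label{e:rank}
|\nabla_{u_1}\cdots\nabla_{u_l}h(0)|\lesssim\prod_{i=1}^l|u_i|\jb{u_i}^M\cdot\sum_{i=1}^l|u_i|^{d-l}.
\end{equation}
Each term of the last sum raises one multiplicity $n_{a,e}$ to $1+d-l$. We again obtain diagrams.
\end{proof}

\subsection{A covariance inequality}

Proposition~\ref{prop:sep} involves the supremum of $\phi$. To replace it by an $L^p(\pi)$ norm, we need to know that small shifts keep rare sets rare. The next lemma is related to the moment bounds for scores of convolutions in \cite{Bob}.

\begin{lem}\label{lem:shift}
Assume {\rm(S)}. For every integer $K\ge1$ there is $C$ such that, for all Borel sets $A$ and all $v\in\RR$,
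\[
\P(X_0+v\in A)\le2K\,\P(X_0\in A)+C|v|^K.
\]
\end{lem}

\begin{proof}
Write $X_0$ in law as $Y_1+\dots+Y_K$, where the $Y_i$ are independent with a common Schwartz density $f$. Let $O=\{u:f(u+v)\ge f(u)/2\}$. Then
\[
\P(Y_1\notin O)\le2\int|f(u+v)-f(u)|\,du\le2\|f'\|_{L^1}|v|.
\]
So the probability that no $Y_i$ lies in $O$ is at most $C|v|^K$. For each $i$, condition on the other summands and use $f(u)\1_O(u)\le2f(u+v)$. This gives $\P(X_0+v\in A,\,Y_i\in O)\le2\P(X_0\in A)$. Summing over $i$ completes the proof.
\end{proof}

\begin{prop}\label{prop:cov}
Assume {\rm(S)} and let $p>2$. For all $\phi_1,\phi_2\in L^p(\pi)$ and $j\in\ZZ$,
\[
\big|\E[\TT\phi_1(X_0)\,\TT\phi_2(X_j)]\big|\lesssim\rho(j)^d\,\|\phi_1\|_{L^p(\pi)}\|\phi_2\|_{L^p(\pi)}.
\]
\end{prop}

\begin{proof}
Fix $\eps\in(0,\frac12)$ with $p(1-2\eps)>2$, and an integer $K\ge4d/\eps$. For bounded $j$ the claim is the Cauchy--Schwarz inequality. We may therefore take $|j|$ so large that Proposition~\ref{prop:sep} applies, and that Lemma~\ref{lem:density} applies with this $K$. We first show that
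\begin{equation}\label{e:restricted}
\big|\E[\TT\phi_1(X_0)\,\TT\phi_2(X_j)]\big|\lesssim\rho(j)^d\pi(A)^{1-2\eps}\qquad\text{if }|\phi_1|\le\1_A,\ |\phi_2|\le1.
\end{equation}

In \eqref{e:product}, the family $H$ now consists of $k$ copies of $\{1,2\}$, with $d\le k\le2d$. Write $u_i=y_0(\omega_i)$ and $u_i'=y_j(\omega_i)$. For $S\subset\{1,\dots,k\}$ put $u_S=\sum_{i\in S}u_i$, and let
\[
\delta(\omega)=\max_S\P(X_0+u_S\in A).
\]
We claim that
\begin{equation}\label{e:pointwise}
|(\nabla^H_\omega h_t)(0)|\lesssim\delta(\omega)^{1-\eps}\prod_{i=1}^k|u_iu_i'|.
\end{equation}
We have $|h_t(v_1,v_2)|\le\P(X_0+v_1\in A)$, so the claim is clear if $\delta(\omega)=0$. Otherwise let $\tau=\delta(\omega)^{1/K}$. By Lemma~\ref{lem:shift}, applied to $A-u_S$,
\[
|h_t(v_1,v_2)|\lesssim\tau^K\qquad\text{whenever }|v_1-u_S|\le(k+1)\tau\text{ for some }S.
\]
The derivatives of $h_t$ of order $K$ are uniformly bounded. On a square of side $\tau$ in this region, the Taylor polynomial of degree $K-1$ is therefore $O(\tau^K)$. By the equivalence of norms on polynomials and scaling,
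\[
|\partial^bh_t(v_1,v_2)|\lesssim\tau^{K-|b|}\qquad\text{for }|b|\le K\text{ and }|v_1-u_S|\le k\tau.
\]
Expand each difference $\nabla^{(1)}_{u_i}$ with $|u_i|>\tau$ into its two terms, and insert the factor $|u_i|/\tau\ge1$. Write all other differences as integrals of derivatives. The resulting bound is $\tau^{K-2k}\prod_i|u_iu_i'|$, which proves \eqref{e:pointwise}.

Next put $w(\omega)=z^2\jb x^{-\alpha}\jb{x-j}^{-\alpha}/\rho(j)$, so that $|u_iu_i'|\lesssim\rho(j)w(\omega_i)$. Since $\jb x^{-\alpha}\jb{x-j}^{-\alpha}\le\jb j^{-\alpha}\lesssim\rho(j)$, we have $\int w^s\,d\lambda\lesssim1$ for each integer $s\ge1$, uniformly in $j$. These integrals are the cumulants of $\eta(w)=\int w\,d\eta$, so all moments of $\eta(w)$ are uniformly bounded. The multivariate Mecke formula \cite[Chapter~4]{LP} and H\"older's inequality give
\[
\int\P(X_0+u_S\in A)\prod_{i=1}^kw(\omega_i)\,\lambda^k(d\omega)\lesssim\E\big[\1_A(X_0)\,\eta(w)^{|S|}\big]\lesssim\pi(A)^{1-\eps}.
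\]
Now integrate \eqref{e:pointwise} and use Jensen's inequality for the finite measure $(w\lambda)^{\otimes k}$. As $\rho^k\lesssim\rho^d$, this proves \eqref{e:restricted}.

Finally, let $\phi_1$ and $\phi_2$ have norm one. Decompose each of them according to
\begin{equation}\label{e:levels}
\phi=\sum_{\ell\ge0}\phi^{[\ell]},\qquad\phi^{[0]}=\phi\1_{\{|\phi|\le1\}},\qquad\phi^{[\ell]}=\phi\1_{\{2^{\ell-1}<|\phi|\le2^\ell\}}\quad(\ell\ge1).
\end{equation}
The $\ell$-th piece vanishes outside a set of $\pi$-measure $O(2^{-p\ell})$. By \eqref{e:restricted} and symmetry, the pair $(\ell,\ell')$ contributes at most a constant times
\[
\rho(j)^d\,2^{\ell+\ell'-p(1-2\eps)\max(\ell,\ell')}.
\]
This is summable by the choice of $\eps$.
\end{proof}

\subsection{H\"older functions}\label{sec:holder}

For $\phi\in\cC_M^\gamma$ and every $k\ge0$, Bernstein's inequality gives
\begin{equation}\label{e:bern}
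|(\Delta_\ell\phi)^{(k)}(x)|\lesssim2^{(k-\gamma)\ell}\jb x^M;
\end{equation}
see \cite[Lemma~2.5]{KW}. The next estimate is \cite[Lemma~3.3]{KW} when $\nu=\delta_1$. We include their argument, which works for any $\nu$.

\begin{lem}\label{lem:holder}
For $\phi\in\cC_M^\gamma$ and every interval $I$,
\[
\|S_I(\TT\Delta_\ell\phi(X_0))\|_2\lesssim2^{(q_\alpha-\gamma)\ell}|I|^{1/2}.
\]
\end{lem}

\begin{proof}
Let $U_j=\Delta_\ell\phi(X_j)$ and $b\ge1$. The square of the left-hand side is
\[
\sum_{k\ge d}\frac1{k!}\Big\|\sum_{j\in I}\E D^kU_j\Big\|^2_{L^2(\lambda^k)}.
\]
Split the $j$-th summand according to whether $\min_{i\le d}|x_i-j|\le b$. At any point, at most $d(2b+1)$ of the near parts are nonzero. Their contribution is thus $O(b|I|\,\|U_0\|_2^2)=O(b|I|2^{-2\gamma\ell})$.

For the far parts, repeat the proof of \eqref{e:covD}, and use \eqref{e:Dd} and \eqref{e:bern}. Since $\jb x^{-\alpha}\lesssim(b+|x|)^{-\alpha}$ for $|x|>b$, their contribution is at most a constant times
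\[
|I|2^{2(d-\gamma)\ell}\sum_{j\in\ZZ}\big(b^{1-2\alpha}\rho(j/b)\big)^d\lesssim|I|2^{2(d-\gamma)\ell}b^{1-d(2\alpha-1)}.
\]
The choice $b=\max(1,2^{2q_\alpha\ell})$ gives the claim.
\end{proof}

\section{Tightness}\label{sec:tight}

\begin{prop}\label{prop:tight}
In each case of Theorem~\ref{thm:main}, the family $(\mathbf Z_n)$ is tight in the $\mathfrak p$-variation rough path topology for every $\mathfrak p\in(2,3)$.
\end{prop}

We decompose iterated sums by scale. For $k\ge0$, consider the dyadic intervals of length $2^{k+1}$. For such an interval $I$, let $I^-$ and $I^+$ be its left and right halves, intersected with $[0,n)$. Put
\[
Q_{n,k}(G,G')=\sum_IS_{I^-}(G)\,S_{I^+}(G').
\]
Then
\begin{equation}\label{e:scales}
\sum_{0\le i<j<n}G_iG'_j=\sum_{k:\,2^k<n}Q_{n,k}(G,G').
\end{equation}

\begin{lem}\label{lem:crude}
Let $G$ and $G'$ be elementary of the same type, with sizes $\Lambda$ and $\Lambda'$. For all intervals $I$ and all $k$ with $2^k<n$,
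\[
\|S_I(G)\|_4\lesssim\Lambda|I|^{1/2},\qquad\|Q_{n,k}(G,G')\|_2\lesssim\Lambda\Lambda'\,n\big(2^{-\kappa k}+(2^k/n)^{1/2}\big).
\]
\end{lem}

\begin{proof}
Let the sizes be $1$, and take an integer $R$ as in Proposition~\ref{prop:sep}. A diagram on four vertices is either connected or has two components with two vertices each. So Lemma~\ref{lem:diagram} gives $\sum_{j\in I^4}W_\cD(j)\lesssim|I|^2$ for every such diagram.

For the first bound it suffices to sum over the points of $I$ in one residue class modulo $R$. Let $P_i=\sum G_j^i$, the sum being over these points. Newton's identity reads
\[
P_1^4=\sum_{j_1,\dots,j_4\text{ distinct}}G_{j_1}G_{j_2}G_{j_3}G_{j_4}+6P_1^2P_2-3P_2^2-8P_1P_3+6P_4.
\]
We have $\|P_i\|_{4/i}\lesssim|I|$. By \eqref{e:sep} and H\"older's inequality, $x=\|P_1\|_4$ therefore satisfies $x^4\lesssim|I|^2+|I|x^2+|I|x$. Hence $x\lesssim|I|^{1/2}$.

For the second bound, delete the first $R$ points from each half $I^\pm$. By the first bound, this changes $Q_{n,k}$ by $O(n2^{-k/2})$ in $L^2$. Expand the square of the remaining sum. The terms in which the two dyadic intervals coincide contribute $O((n/2^k)4^k)=O(n2^k)$.

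In all other terms the four indices lie in four different halves. They are $R$-separated, so \eqref{e:sep} applies. Connected diagrams contribute $O(n^{2-\kappa})$ by \eqref{e:diag24}. A disconnected diagram contributes at most a product of two sums of the form
\[
\sum_{\substack{i,j\in[0,n)\\ \text{in different halves}}}W_\cD(i,j)\lesssim n\sum_uW_\cD(0,u)\min(1,|u|2^{-k})\lesssim n2^{-\kappa k}.
\]
In the last step we split the sum at $|u|=2^{k/2}$ and used \eqref{e:diag24}. Since $n^{-\kappa}\le2^{-\kappa k}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Each component of $F$ is an $L^2$-convergent series $\sum_{\ell\ge0}G^\ell$ of elementary variables of one type such that, for some $C_0$,
\begin{equation}\label{e:pieces}
G^\ell\text{ has size }O(2^{C_0\ell}),\qquad\|S_I(G^\ell)\|_2\lesssim2^{-\kappa\ell}|I|^{1/2}.
\end{equation}
In case (i), use the decomposition \eqref{e:levels}. For $2<p'<p$ we have $\|\phi^{[\ell]}\|_{L^{p'}(\pi)}\lesssim2^{-\kappa\ell}$, so Proposition~\ref{prop:cov} gives \eqref{e:pieces}. In case (ii), use the Littlewood--Paley blocks, with \eqref{e:bern} and Lemma~\ref{lem:holder}. In case (iii), add to the decomposition of case (i) the finitely many terms $J_l\phi(X_0)$ with $1\le l<d$. These satisfy \eqref{e:pieces} by Lemma~\ref{lem:crude}.

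Let $G^\ell$ and $\widetilde G^{\ell'}$ be pieces of two components of $F$. The Cauchy--Schwarz inequality gives
\[
\|Q_{n,k}(G^\ell,\widetilde G^{\ell'})\|_1\lesssim n2^{-\kappa(\ell+\ell')}.
\]
We interpolate this bound and \eqref{e:pieces} with Lemma~\ref{lem:crude}. Choose $\theta\in(0,1)$ with $\theta C_0<(1-\theta)\kappa$, and define $s>1$ by $1/s=1-\theta/2$. Then
\[
\|\cdot\|_{2s}\le\|\cdot\|_2^{1-\theta}\|\cdot\|_4^\theta,\qquad\|\cdot\|_s\le\|\cdot\|_1^{1-\theta}\|\cdot\|_2^\theta,
\]
and the resulting bounds are summable in $\ell$ and $\ell'$. Write $Q_{n,k}$ for the matrix of the variables $Q_{n,k}(F^a,F^b)$. We have proved
\begin{equation}\label{e:key}
\|S_I(F)\|_{2s}\lesssim|I|^{1/2},\qquad\|Q_{n,k}\|_s\lesssim n\big(2^{-\kappa k}+(2^k/n)^\kappa\big).
\end{equation}

By \eqref{e:scales}, the iterated sum over an interval $I$ is $O(|I|)$ in $L^s$. The same holds for $\sum_{j\in I}F_j\otimes F_j$. Let $\mathsf d$ be the Carnot--Carath\'eodory distance on the step-two free nilpotent group. When $t_1$ and $t_2$ are multiples of $1/n$, these bounds say that
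\[
\|\mathsf d(\mathbf Z_n(t_1),\mathbf Z_n(t_2))\|_{2s}\lesssim|t_2-t_1|^{1/2}.
\]
Inside one cell the path is linear and the same estimate is immediate. The triangle inequality extends it to all $t_1,t_2$.

Choose $\delta<\frac12$ with $\delta>\max(\frac1{2s},\frac1{\mathfrak p})$. The $W^{\delta,2s}$ norms of $\mathbf Z_n$ are then bounded in $L^{2s}$. This norm controls both the $(\delta-\frac1{2s})$-H\"older norm and the $\frac1\delta$-variation norm \cite[Corollaries~A.2 and A.3]{FV}. Sets of paths that start at the identity and are bounded in these two norms are relatively compact in $\mathfrak p$-variation, by the Arzel\`a--Ascoli theorem and interpolation \cite[Chapter~8]{FV}. This proves tightness.
\end{proof}

\section{Convergence of finite-dimensional distributions}\label{sec:fdd}

\begin{prop}\label{prop:fdd}
In each case of Theorem~\ref{thm:main}, the limit $\Gamma$ exists, and the finite-dimensional distributions of $\mathbf Z_n$ converge to those of $(B_t,\int_0^tB\otimes dB+t\Gamma)$.
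\end{prop}

\subsection{The first level}

Put $\tn G=\sup_nn^{-1/2}\|S_{[0,n)}(G)\|_2$. Then $\tn G^2\le\sum_j|\E G_0G_j|$. Let $\mathcal F_L$ be generated by the points of $\eta$ with $|x|\le L$. Call $G$ \emph{approximable} if it is a limit, for $\tn\cdot$, of centred square integrable variables each of which is measurable for some $\mathcal F_L$. Approximable variables form a closed linear space. We show that it contains the components of $F$.

Suppose first that $\phi$ is smooth with derivatives of polynomial growth. Put $U=\phi(X_0)-\E[\phi(X_0)\mid\mathcal F_L]$. The variable $D^d_\omega\E[\phi(X_0)\mid\mathcal F_L]$ is either zero or a conditional expectation of $D^d_\omega\phi(X_0)$. So $U$ satisfies \eqref{e:Dd} uniformly in $L$. By \eqref{e:covD}, the covariances of the translates of $\TT U$ are $O(\rho(j)^d)$. Each of them tends to zero as $L\to\infty$. As $\TT$ commutes with the conditional expectation, dominated convergence shows that $\TT\phi(X_0)$ is approximable.

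Case (i) follows from Proposition~\ref{prop:cov} and the density of $C_c^\infty$ in $L^p(\pi)$. Case (ii) follows from Lemma~\ref{lem:holder}. In case (iii) it remains to treat $J_l\phi(X_0)$ for $l<d$. Conditioning on $\mathcal F_L$ multiplies its kernel by an indicator function. By \eqref{e:rank}, the covariances of the remainder are dominated by a finite sum of weights $W_\cD(0,j)$. These are summable, so dominated convergence applies again.

The central limit theorem for finitely dependent sequences and \cite[Theorem~3.2]{Bil} now show that the finite-dimensional distributions of $Z_n$ converge to those of a Brownian motion $B$. By Proposition~\ref{prop:tight}, $Z_n$ converges in law to $B$ in the uniform topology.

\subsection{The second level}

\begin{proof}[Proof of Proposition~\ref{prop:fdd}]
For fixed $t$, the ergodic theorem and \eqref{e:scales} give
\[
\int_0^tZ_n\otimes dZ_n=\frac1n\sum_kQ_{[nt],k}+\frac t2\,\E[F\otimes F]+o(1)
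\]
in probability. Every subsequence has a further subsequence along which $2^{\lceil\log_2n\rceil}/n$ converges to some $\vartheta\in[1,2]$. It suffices to work along such a subsequence. Fix $K$, put $k_0=\lceil\log_2n\rceil-K$, and split the sum over $k$ into three ranges.

The terms with $k<K$ add up to the iterated sums inside consecutive blocks of length $2^K$. By the ergodic theorem, their contribution converges in $L^1$ to $t\Gamma_K$, where
\[
\Gamma_K=2^{-K}\sum_{0\le i<j<2^K}\E[F_i\otimes F_j].
\]
Letting $n\to\infty$ in \eqref{e:key} gives $|\Gamma_{K+1}-\Gamma_K|\lesssim2^{-\kappa K}$. So $\Gamma_K$ has a limit $\Gamma_\infty$.

The terms with $K\le k<k_0$ contribute $O(2^{-\kappa K})$ in $L^s$, by \eqref{e:key}.

The terms with $k\ge k_0$ add up to $\sum_{I<I'}S_I(F)\otimes S_{I'}(F)$, where $I$ and $I'$ are blocks of length $2^{k_0}$, cut off at $[nt]$. After division by $n$, this converges in law to the left-point Riemann sum of $\int_0^tB\otimes dB$ with mesh $\vartheta2^{-K}$. The convergence is joint with that of $Z_n$, and joint in finitely many $t$.

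Now let $K\to\infty$ and use \cite[Theorem~3.2]{Bil}. We obtain the stated limit, with $\Gamma=\Gamma_\infty+\frac12\E[F\otimes F]$. Finally, $\int_0^1Z_n\otimes dZ_n$ is bounded in $L^s$, so its expectation converges to $\Gamma$. Its sum with its transpose is $Z_n(1)^{\otimes2}$, so $B$ has covariance $\Gamma+\Gamma^{\mathsf T}$.
\end{proof}

\section{The smoothing condition}\label{sec:S}

The modulus of the characteristic function in (S) is
\[
\exp\Big(-\int_\RR\Theta(\Phi(x))\,dx\Big),\qquad\Phi(x)=\sum_a\xi_a\psi(x-j_a).
\]
By translation and relabelling, we may assume that $j_1=0$ and that $\Lambda=|\xi_1|=\max_a|\xi_a|$ is large.

\begin{prop}\label{prop:HW}
Condition {\rm(S)} holds if $c_\nu>0$ and the support of $\psi$ has infinite measure. It holds for every kernel if $c_\nu=\infty$.
\end{prop}

\begin{proof}
Given $N$, the assumptions allow us to choose $0<c<c_\nu$ and $b>0$ such that the bounded set $E=\{|\psi|\ge b\}$ satisfies $c|E|\ge N$. For all $u$ we have $\Theta(u)\ge c\log\jb u-C$. Choose $R$ so that $|\psi(x-j)|\le b/6$ for $x\in E$ and $|j|\ge R$. For $R$-separated indices, $|\Phi|\ge\Lambda b/2$ on $E$. Hence $\int\Theta(\Phi)\ge N\log\Lambda-C'$.
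\end{proof}

\begin{prop}\label{prop:powerS}
If $\psi$ has a power-law tail, then {\rm(S)} holds for every $\nu$, with $R=1$.
\end{prop}

\begin{proof}
Fix a small $\eps>0$. One of the four ranges $[T,T^{13})$, with $T=\Lambda^{13^i\eps}$ and $0\le i\le3$, contains none of the numbers $|j_a|$. Fix this $T$. Call $a$ \emph{near} if $|j_a|<T$, and \emph{far} otherwise. Put
\[
L=T^5,\qquad\mu_i=\sum_{a\text{ near}}\xi_aj_a^i,\qquad\mathfrak m=\max_{0\le i\le3}|\mu_i|L^{-i},
\]
with the convention $0^0=1$.

Consider the polynomial $P(u)=\prod_a(1-u/j_a)$, where the product is over near $a\ne1$. It has degree at most $3$, and its coefficients are bounded because the $j_a$ are nonzero integers. Since $\xi_1=\sum_{a\text{ near}}\xi_aP(j_a)$, we get $\max_i|\mu_i|\gtrsim\Lambda$. Therefore $\mathfrak m\gtrsim\Lambda L^{-3}$.

For $x\in[L,2L]$, apply Taylor's formula to the near terms and the bound on $\psi''$ to the far terms. This gives
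\[
\Phi''(x)=\sum_{i=0}^3\frac{(-1)^i}{i!}\mu_i\psi^{(2+i)}(x)+O(\Lambda T^4L^{-\beta-6})+O(\Lambda T^{-13(\beta+2)}).
\]
Relative to $\mathfrak mL^{-\beta-2}$, the two errors are $O(T^{-1})$ and $O(T^{15-8(\beta+2)})$. Both tend to zero. So there are fixed nonzero constants $c_i$ such that
\[
\mathfrak m^{-1}L^{\beta+2}\Phi''(Lu)=\sum_{i=0}^3c_i\frac{\mu_iL^{-i}}{\mathfrak m}u^{-\beta-2-i}+o(1)
\]
as $\Lambda\to\infty$, uniformly in $u\in[1,2]$ and in the indices.

The four powers of $u$ are linearly independent, and the largest of the numbers $|\mu_i|L^{-i}/\mathfrak m$ equals $1$. By compactness, the right-hand side is bounded away from zero on an interval whose length is bounded away from zero. Thus $|\Phi''|\gtrsim\Lambda L^{-\beta-5}$ on an interval $E$ with $|E|\gtrsim L$. For small $\eps$, this lower bound is at least $1$.

Van der Corput's lemma \cite[Chapter~VIII]{Ste} gives $|\int_Ee^{iz\Phi}|\lesssim1$, uniformly for $z$ in a compact subset of $\RR\setminus\{0\}$. Choosing such a set of positive $\nu$-measure, we obtain $\int\Theta(\Phi)\gtrsim L\ge\Lambda^{5\eps}$.
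\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section $\phi$ is real valued and $F=\TT\phi(X_0)$. When Theorem~\ref{thm:main} applies, we write $\sigma^2(\phi)=\lim_n\E Z_n(1)^2$ for the variance of the Gaussian limit.

\begin{lem}\label{lem:baire}
Let $\mathcal V$ be a Fr\'echet space with a continuous linear map into $L^2(\pi)$. Suppose that $(Z_n(1))_n$ is tight for every $\phi\in\mathcal V$. Then there is a continuous seminorm $\mathcal N$ on $\mathcal V$ such that $\sigma(\phi)\le\mathcal N(\phi)$ for every $\phi\in\mathcal V$ to which Theorem~\ref{thm:main} applies.
\end{lem}

\begin{proof}
The linear maps $\phi\mapsto Z_n(1)$ are continuous from $\mathcal V$ to the space of random variables with the topology of convergence in probability. Tightness means that they are pointwise bounded. By the Banach--Steinhaus theorem \cite[Theorem~2.6]{Rud}, they are equicontinuous. So there is a convex symmetric neighbourhood of zero on which $\sup_n\P(|Z_n(1)|>1)\le\frac14$. There, any centred Gaussian limit has variance at most $1$. Take $\mathcal N$ to be the Minkowski functional of this neighbourhood.
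\end{proof}

\subsection{Sharpness of the regularity condition}

The following construction uses a lacunary step kernel in resonance with a sequence of frequencies. This idea comes from \cite[Section~5]{KW}, where the resonance is exact. For a general noise we use instead the inequality
\begin{equation}\label{e:subadd}
\Theta(ku)\le k^2\Theta(u),\qquad k\in\mathbb N,
\end{equation}
which follows from $|\sin kx|\le k|\sin x|$.

\begin{prop}\label{prop:holderfail}
If $c_\nu=0$, there are a kernel with support of infinite measure and a function $\phi\in\bigcap_{\gamma<q_\alpha}\cC_0^\gamma$ such that $(Z_n(1))_n$ is not tight.
\end{prop}

\begin{proof}
For a kernel $\psi$ and a frequency $\xi$, let $g=e^{i\xi y_0}-1$, and let $g_j$ be its translates. Norms and scalar products are those of $L^2(\lambda)$. We have $\|g\|^2=2\int\Theta(\xi\psi)$ and $|\chi(\xi)|^2=e^{-\|g\|^2}$. Keeping only the $d$-th chaos in \eqref{e:expchaos}, we get
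\begin{equation}\label{e:V}
\sigma^2(\cos(\xi\,\cdot))+\sigma^2(\sin(\xi\,\cdot))\ge V_\psi(\xi):=\frac{e^{-\|g\|^2}}{d!}\sum_{j\in\ZZ}\langle g,g_j\rangle^d.
\end{equation}
We will construct $\psi$ and $\xi_m\to\infty$ such that
\begin{equation}\label{e:goal}
V_\psi(\xi_m)>\xi_m^{2q_\alpha-1/m}\qquad\text{for all }m\ge2.
\end{equation}
The $\cC_0^\gamma$ norms of $\cos(\xi\,\cdot)$ and $\sin(\xi\,\cdot)$ are $O(\xi^\gamma)$. Hence the proposition follows from \eqref{e:V}, \eqref{e:goal} and Lemma~\ref{lem:baire}, applied to $\mathcal V=\bigcap_{0<\gamma<q_\alpha}\cC_0^\gamma$.

The kernel is
\[
\psi=\sum_{m\ge1}a_m\1_{[R_m,2R_m)}.
\]
Here the $R_m$ are integers with $R_1=1$ and $R_{m+1}\ge2R_m$, and $a_m$ is the power of two in $(\frac12R_m^{-\alpha},R_m^{-\alpha}]$. Any such function is bounded by $3^\alpha\jb x^{-\alpha}$ and has support of infinite measure. Denote its $m$-th partial sum by $\psi^{(m)}$.

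Suppose that $\psi^{(m-1)}$ has been chosen. Let $u\to\infty$ along a sequence on which $\Theta(u)=o(\log u)$, and put
\[
\xi=u/a_{m-1},\qquad R_m=\lceil\xi^{2q_\alpha}\rceil.
\]
For the kernel $\psi^{(m)}$, write $g=g'+g''$, where $g''$ is the part carried by $x\in[R_m,2R_m)$. For $i<m$, the number $\xi a_i$ is a fixed integer multiple of $u$. So \eqref{e:subadd} gives $\|g'\|^2=o(\log\xi)$.

On the new interval, $\xi a_m\asymp\xi^{-q_\alpha}$ tends to zero, and $\Theta(v)\asymp v^2$ for small $v$. Therefore
\[
\|g''\|^2=2R_m\Theta(\xi a_m)\asymp1,\qquad\langle g'',g''_j\rangle=\|g''\|^2(1-|j|/R_m)_+.
\]

On functions $f\in L^2(\lambda^d)$ with bounded support in the $x$ variables, consider the seminorm given by
\[
[f]^2=\sum_j\langle f,f_j\rangle=\lim_n\frac1n\Big\|\sum_{0\le j<n}f_j\Big\|^2,
\]
where $f_j$ is the translate of $f$ by $j$ in all $d$ variables. We have $[(g'')^{\otimes d}]^2\asymp R_m$. Every other term in the expansion of $(g'+g'')^{\otimes d}$ has a factor $g'$, and $\langle g',g'_j\rangle=0$ for $|j|>2R_{m-1}$. The squared seminorm of such a term is thus $O(R_{m-1}(\log\xi)^d)$. By the triangle inequality, $[g^{\otimes d}]^2\gtrsim R_m$ for large $u$. Since $e^{-\|g\|^2}=\xi^{-o(1)}$, we get
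\[
V_{\psi^{(m)}}(\xi)\ge\xi^{2q_\alpha-o(1)}.
\]
We can therefore choose $\xi_m=\xi\ge m$ so that \eqref{e:goal} holds for $\psi^{(m)}$ at $\xi_m$, with $R_m$ as large as we wish.

It remains to preserve this inequality when later intervals are added. For fixed $\xi$, the terms of the series in \eqref{e:V} are $O(\rho(j)^d)$, uniformly over our kernels. Also $\|\psi-\psi^{(m)}\|_{L^2}\to0$ as $R_{m+1}\to\infty$, uniformly in the later choices. By dominated convergence, $V_\psi(\xi_m)\to V_{\psi^{(m)}}(\xi_m)$ with the same uniformity. Taking $R_{m+1}$ large enough at each step gives \eqref{e:goal}.
\end{proof}

\begin{rmk}\label{rmk:gamma}
For gamma noise, $\Theta(u)=\frac12\log(1+u^2)$, and the condition on the support in Theorem~\ref{thm:dich}(a) is needed. Given $\eps\in(0,1)$, replace the $m$-th interval in the construction by
\[
\bigcup_{R_m\le i<2R_m}[i,\,i+\eps2^{-m}/R_m),
\]
and take $\xi_m=1/a_m$. The support then has measure $\eps$. We have $\|g'\|^2\lesssim\eps\log\xi_m$ and $\|g''\|^2=2^{1-m}\eps\,\Theta(1)$, and the formula for $\langle g'',g''_j\rangle$ is unchanged. If $R_m$ grows fast enough, the same proof gives $V_\psi(\xi_m)>\xi_m^{1/\alpha-C\eps-1/m}$. So for each $\gamma<\frac1{2\alpha}$, tightness fails for some kernel with support of finite measure and some $\phi\in\cC_0^\gamma$.
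\end{rmk}

\subsection{Sharpness of the integrability condition}

For a positive kernel and positive jumps, a very negative value of $X_0$ comes from a large region with few points. Such a region affects many consecutive $X_j$ in the same way. Exponential functions turn this observation into an exact computation.

\begin{prop}\label{prop:L2fail}
Let $\psi(x)=\jb x^{-\alpha}$. Suppose that $\nu$ is carried by $(0,\infty)$ and that
\begin{equation}\label{e:void}
\liminf_{\theta\to\infty}\int\min\{(\theta z)^2,(\theta z)^{-1/\alpha}\}\,\nu(dz)=0.
\end{equation}
Then $(Z_n(1))_n$ is not tight for some $\phi\in L^2(\pi)$. Condition \eqref{e:void} holds for every finite measure on $(0,\infty)$, and for some $\nu$ with $c_\nu=\infty$.
\end{prop}

\begin{proof}
For $\theta>0$, let $\phi_\theta(x)=e^{-\theta x}$ and $g=e^{-\theta y_0}-1\le0$. The function $\phi_\theta$ belongs to $L^p(\pi)$ for every $p<\infty$. By Proposition~\ref{prop:powerS}, Theorem~\ref{thm:main}(i) applies to it. By Proposition~\ref{prop:cov} and \eqref{e:expchaos},
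\begin{equation}\label{e:ratio}
\frac{\sigma^2(\phi_\theta)}{\|\phi_\theta\|_{L^2(\pi)}^2}=\sum_{j\in\ZZ}e^{-\|g\|^2}\sum_{k\ge d}\frac{\langle g,g_j\rangle^k}{k!}.
\end{equation}
All terms are nonnegative, and $\|g\|\to\infty$ as $\theta\to\infty$ by monotone convergence.

Since $|\psi'|=\alpha\psi/\jb x$ almost everywhere,
\begin{align*}
\|g-g_j\|^2\le j^2\|\partial_xg\|^2&=\alpha^2j^2\iint\jb x^{-2}(\theta z\psi)^2e^{-2\theta z\psi}\,dx\,\nu(dz)\\
&\lesssim j^2\int\min\{(\theta z)^2,(\theta z)^{-1/\alpha}\}\,\nu(dz).
\end{align*}
For $\theta z\ge1$, the last step follows from the substitution $\jb x=(\theta z)^{1/\alpha}u$. Along a sequence realising \eqref{e:void}, we therefore have $\langle g,g_j\rangle=\|g\|^2-o(1)$ for every fixed $j$. Each term of the sum over $j$ in \eqref{e:ratio} then tends to $1$, so the ratio tends to infinity. Lemma~\ref{lem:baire} with $\mathcal V=L^2(\pi)$ gives the first claim.

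For finite $\nu$, \eqref{e:void} follows from dominated convergence. For the last claim, put $z_k=e^{-3^k}$, and let $\nu$ be the sum over $k\ge1$ of the uniform measures of mass $9^k$ on $[z_k,2z_k]$. For $1/z_k\le u\le1/z_{k+1}$ we have $\Theta(u)\gtrsim9^k\gtrsim(\log u)^2$, so $c_\nu=\infty$. At $\theta=z_k^{-2}$, the integral in \eqref{e:void} is at most a constant times
\[
9^kz_k^{1/\alpha}+\sum_{i>k}9^iz_i^{2/3},
\]
which tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arc} M.~A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22 (1994).

\bibitem{BS} J.-M. Bardet and D. Surgailis. Moment bounds and central limit theorems for Gaussian subordinated arrays. \emph{J. Multivariate Anal.} 114 (2013).

\bibitem{BPT} A. Basse-O'Connor, M. Podolskij and C. Th\"ale. A Berry--Esse\'en theorem for partial sums of functionals of heavy-tailed moving averages. arXiv:1904.06065.

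\bibitem{BH} S. Ben Hariz. A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.

\bibitem{BN} F. Benning and I. Nourdin. Preprint (2026), as described in \cite{KW,MZ}.

\bibitem{Bil} P. Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem{Bob} S.~G. Bobkov. Moments of the scores. \emph{IEEE Trans. Inform. Theory} 65 (2019).

\bibitem{BM} P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13 (1983).

\bibitem{CFKMZ} I. Chevyrev, P.~K. Friz, A. Korepanov, I. Melbourne and H. Zhang. Deterministic homogenization under optimal moment assumptions for fast-slow systems. Part 2. arXiv:1903.10418.

\bibitem{EKP} H. Elad Altman, T. Klose and N. Perkowski. A rough functional Breuer--Major theorem. arXiv:2602.16615.

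\bibitem{FV} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GL} J. Gehringer and X.-M. Li. Diffusive and rough homogenisation in fractional noise field. arXiv:2006.11544.

\bibitem{Gir} L. Giraitis. Central limit theorem for functionals of a linear process. \emph{Lithuanian Math. J.} 25 (1985).

\bibitem{GKS} L. Giraitis, H.~L. Koul and D. Surgailis. Asymptotic normality of regression estimators with long memory errors. \emph{Statist. Probab. Lett.} 29 (1996).

\bibitem{HW} P. Hartman and A. Wintner. On the infinitesimal generators of integral convolutions. \emph{Amer. J. Math.} 64 (1942).

\bibitem{HH96} H.-C. Ho and T. Hsing. On the asymptotic expansion of the empirical process of long-memory moving averages. \emph{Ann. Statist.} 24 (1996).

\bibitem{HH97} H.-C. Ho and T. Hsing. Limit theorems for functionals of moving averages. \emph{Ann. Probab.} 25 (1997).

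\bibitem{KW} F. Kong and H. Wang. A functional Breuer--Major theorem with Poisson noise and a sharp regularity condition. arXiv:2510.26216.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{MPZ} P. Mansanarez, G. Poly and G. Zheng. Breuer--Major--Donsker invariance principle. arXiv:2607.11469.

\bibitem{MZ} D. Milesis and G. Zheng. $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.

\bibitem{NN} I. Nourdin and D. Nualart. The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176 (2020).

\bibitem{Rud} W. Rudin. \emph{Functional Analysis}. Second edition, McGraw-Hill, 1991.

\bibitem{Ste} E.~M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{Sur} D. Surgailis. On multiple Poisson stochastic integrals and associated Markov semigroups. \emph{Probab. Math. Statist.} 3 (1984).

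\end{thebibliography}

\end{document}
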